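\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand\bbox{\hfill\rule{4pt}{9pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\newtheorem{thm}{}[section]

\title{Detecting a hole outside a residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm that, given a graph and integers $q\ge 2$ and $r$, tests whether
some induced cycle of length at least four has length different from $r$ modulo $q$.
The exponent does not depend on $q$ or $r$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A {\em hole} is an induced cycle of
length at least four. There are polynomial-time algorithms to test for an even hole~\cite{cckv,cks} and for an odd
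hole~\cite{oddhole}, and they have been extended to holes of length at least any fixed
number~\cite{longodd,longeven}. All of them concern the modulus two. Chudnovsky, Scott and Seymour~\cite{longodd}
raised the problem of other moduli, and saw no way to apply their methods to it; Cook and Seymour~\cite{longeven}
repeated the question.

There are two ways to pass from parity to a general modulus. We can ask for a hole whose length lies in a given
residue class, or for a hole whose length lies outside it; modulo two these problems coincide. In this paper we
solve the second, for every modulus and every residue.

\begin{thm}\label{main}
There is an algorithm with the following specifications:
\begin{description}
\item[Input:] A graph $G$, and integers $q\ge 2$ and $r$.
\item[Output:] Decides whether $G$ has a hole whose length is not congruent to $r$ modulo $q$.
\item[Running time:] $O(|G|^{335})$, counting arithmetic with $q,r$ at unit cost.
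\end{description}
\end{thm}

No effort has been made to reduce the exponent. For $q=2$ we quote the known results: one can test for an odd hole
in time $O(|G|^9)$~\cite{oddhole}, and for an even hole in time $O(|G|^{31})$~\cite{cks}. For $q\ge 3$ our proof is
self-contained, and shows more: one short list of holes serves for all moduli at once.

\begin{thm}\label{list}
There is an algorithm with the following specifications:
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] A list of holes of $G$, such that for all integers $q\ge 3$ and $r$, if every hole in the list
has length $r$ modulo $q$, then so does every hole of $G$.
\item[Running time:] $O(|G|^{335})$.
\end{description}
\end{thm}

Consequently we can compute in polynomial time the {\em period} of a graph, the greatest common divisor of the
differences between the lengths of its holes. To do so, find one hole, say of length $r$, and apply \ref{main} for
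$2\le q\le |G|$.

We know of no published algorithm for any modulus $q\ge 3$ that works in all graphs. The closest earlier results are
the following.
\begin{itemize}
\item A $0,1$ matrix is balanced if every hole of its bipartite graph has length a multiple of four. Conforti,
Cornu\'ejols and Rao~\cite{ccr} showed how to recognize balanced matrices (see also~\cite{zambelli}); this is the
case $q=4$, $r=0$ of \ref{main} for bipartite graphs.
\item The case $q\ge |G|$ amounts to testing whether all holes have the same length. This can be done with an algorithm of
Berger, Seymour and Spirkl~\cite{bss}, and such graphs are studied in~\cite{monoholed}. Chudnovsky and
Maier~\cite{maier} showed how to test for induced cycles of three different lengths.
\item For cycles that need not be induced, problems of this type are treated by Hemaspaandra, Spakowski and
Thakur~\cite{hst}.
\end{itemize}
We do not settle the first of the two problems above. In particular, \ref{main} tests for a hole whose length
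modulo three lies in any given set of two residues, but it does not test for a hole of length a multiple of three, the
case singled out in~\cite{longodd,longeven}. Nor do we treat the version in which short holes are ignored.

Let us explain what is new in the method. If $C$ is a hole, a vertex outside $C$ is {\em major} if its neighbours in
$C$ do not lie in a three-vertex path of $C$. Most algorithms for detecting holes use ``cleaning'', a technique
of Conforti and Rao~\cite{confortirao}: they remove the major vertices of the hole being sought, typically by deleting the
neighbours of a few of its vertices. Modulo three this cannot be done, as a variant of a construction of
Pohoata~\cite{pohoata} and Davies~\cite{davies} shows.

Take four disjoint paths of length $3(m-1)$, and for $0\le j<m$
add a vertex $x_j$ adjacent to the vertex in position $3j$ of each of them. Using four new paths of length five, join
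the left ends of the first and second paths, and of the third and fourth; and join the right ends of the second and
third, and of the fourth and first. This makes a hole $C$ of length $2$ modulo $3$. A hole through $x_j$ lies on one
side of $x_j$, and it follows that every hole other than $C$ has length $1$ modulo $3$. So $C$ is the hole we must
find; but it has $m$ major vertices, pairwise nonadjacent and with no common neighbours.

Our main new tool removes any number of such vertices, one at a time. We take three vertices of $C$, find an induced
subdivided claw that joins them, delete its centre, and repeat. The congruences force every one of these centres to
lie outside $C$. The algorithm as a whole goes as follows.
\begin{itemize}
\item We reduce to the case when every hole of the wrong length contains one vertex $v$, and we look for a shortest
such hole $C$. Call a vertex outside $C$ ``rich'' if its neighbours in $C$ do not lie in two three-vertex paths.
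\item We show that any path of $C$ can be recovered from a subgraph that contains it and has no rich vertices.
\item We choose two extremal rich vertices $x,z$, and use claws to remove the rich vertices adjacent to neither of
them.
\item Then we recover three larger and larger pieces of $C$. The first is used to remove the rich vertices nonadjacent
to $x$, the second to remove the remaining rich vertices, and the third is $C$.
\end{itemize}
The choice of $x$, and the notions of gaps and catching, are taken from~\cite{oddhole,longodd}, and we break ties
between paths as in~\cite{longeven}.

Sections 2 and 3 deal with the second step. Section 4 describes how rich vertices attach to $C$, section 5 gives the
claw procedure, and in section 6 we assemble the algorithm.

\section{Shortcuts}

The {\em length} of a path is its number of edges, and $Q^*$ denotes the set of vertices of a path $Q$ different from
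its ends. Two subgraphs are {\em anticomplete} if they are disjoint and no edge joins them.

Number the vertices of $G$ from $1$ to $n$, and give vertex $i$ the weight $2^n+2^{i-1}$. Then different sets of
vertices have different total weights, and a set with fewer vertices is lighter. If $H$ is an induced subgraph of $G$,
an {\em $H$-geodesic} is a path of $H$ that is the lightest path of $H$ between its ends. It is induced, it is
determined by its ends, its subpaths are $H$-geodesics, and it can be computed in time $O(n^3)$.

Fix integers $q\ge 3$ and $r$; all congruences are modulo $q$. (The algorithms will never refer to $q$ or $r$.)
A hole is {\em good} if its length is congruent to $r$, and {\em bad} otherwise. We say $(G,v,C)$ is a {\em target} if
\begin{itemize}
\item $v\in V(G)$, and every hole of $G\setminus v$ is good; and
\item $C$ is the lightest bad hole of $G$, and $|C|\ge 8$.
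\end{itemize}
Thus $v\in V(C)$, and a hole is good if it avoids $v$ or is lighter than $C$. In sections 2--4, $(G,v,C)$ is a target.
We write $P$ for the path $C\setminus v$, and identify its vertices with consecutive integers, so that its subpath
$P[s,t]$ from $s$ to $t$ has length $t-s$.

A vertex outside $C$ is {\em major} if its neighbours in $C$ do not lie in one three-vertex path of $C$, and {\em rich}
if they do not lie in the union of two such paths. It is {\em near} $u\in V(C)$ if it has a neighbour in $C$ whose
distance from $u$ in $C$ is at most two. A path $W$ {\em catches} the vertices outside $W$ that have a neighbour in
$W^*$. A path of $C$ catches no vertex of $C$. We denote by $W(u)$ the seven-vertex path of $C$ with middle vertex $u$; it
catches precisely the vertices near $u$.

Let $R$ be an induced path of $G\setminus V(C)$ containing no neighbour of $v$, and suppose that some vertex of $P$
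has a neighbour in $R$. Let $s,t$ be the first and last such vertices. We call $R$ a {\em shortcut}, with {\em span}
$P[s,t]$, if $V(R)$ is the interior of an induced path between $s$ and $t$, and $V(R)$ is lighter than $P[s,t]^*$.
Replacing the interior of the span by $R$ then turns $C$ into a lighter hole $C_R$. Since $C_R$ is good and $C$ is bad,
\begin{equation}\label{defect}
|R|+1\not\equiv t-s. \tag{$*$}
\end{equation}

\begin{thm}\label{cross}
If $R,R'$ are anticomplete shortcuts, then some vertex of the span of $R'$ has a neighbour in $R$.
\end{thm}
\Proof
Suppose not. If the two spans are disjoint, let $Z=C_R$. Otherwise the span of $R'$ lies in the interior of a path
$P[a,b]$ such that $a,b$ have neighbours in $R$ and no vertex between them does; let $Z$ be a hole made of $P[a,b]$ and
an induced path between $a,b$ with interior in $V(R)$. In either case $Z$ includes the span of $R'$, and replacing the
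interior of this span by $R'$ gives a hole $Z'$. In the first case $Z,Z'$ are both lighter than $C$, and in the second
they both avoid $v$. So they are both good, contrary to (\ref{defect}) for $R'$. This proves \ref{cross}.~\bbox

A shortcut $R$ is {\em simple} if there are nonempty sets $A,B\subseteq V(P)$, its {\em feet}, such that
\begin{itemize}
\item each of $A,B$ lies in a three-vertex path of $P$, and every vertex of $A$ precedes every vertex of $B$; and
\item the first vertex of $R$ is adjacent to every vertex in $A$, the last vertex of $R$ is adjacent to every vertex in $B$, and there are no other
edges between $R$ and $C$.
\end{itemize}
For each foot we fix a three-vertex path of $P$ that includes it, and call its middle vertex a {\em marker} of $R$.
A major vertex that is neither rich nor near $v$ forms a simple shortcut by itself.

\begin{thm}\label{three}
There do not exist pairwise anticomplete simple shortcuts $R_1,R_2,R_3$ such that, for $1\le i<j\le 3$, no vertex of
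$R_j$ is near a marker of $R_i$.
\end{thm}
\Proof
Suppose they exist, and let $R_i$ have feet $A_i,B_i$. If two feet belong to different shortcuts, then the minimal
subpaths of $P$ including them are anticomplete. By \ref{cross}, for all distinct $i,j$, a foot of $R_i$ lies between
the feet of $R_j$. So after renumbering, the feet occur in $P$ in the order $A_1,A_2,A_3,B_1,B_2,B_3$.

Let $a_i^-,a_i^+$ be the first and last vertices of $A_i$, define $b_i^-,b_i^+$ similarly, and let $\rho_i=|R_i|+1$.
The paths $R_2$ and $P[a_2^+,b_2^-]$ form a hole of length
$$h=\rho_2+b_2^--a_2^+.$$
For $i<j$, the paths $R_i$, $R_j$, $P[a_i^+,a_j^-]$ and $P[b_i^+,b_j^-]$ form a hole of length
$$h_{ij}=\rho_i+\rho_j+(a_j^--a_i^+)+(b_j^--b_i^+).$$
All these holes avoid $v$, so they are good, and hence
$$\rho_2-(b_2^+-a_2^-)=h_{12}+h_{23}-h_{13}-h\equiv 0.$$
This contradicts (\ref{defect}) for $R_2$, and proves \ref{three}.~\bbox

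\section{Recovering a path of the hole}

An induced subgraph $H$ of $G\setminus v$ is {\em tame} if it contains no rich vertex and no vertex near $v$. (It need
not contain all of $P$.) A tame subgraph $H$ is {\em settled} if no $H$-geodesic is a simple shortcut.

\begin{thm}\label{extract}
Let $H$ be settled, and let $I=P[u,u']$ be a path of $H$, minimal such that it is not an $H$-geodesic. Then some
$H$-geodesic is a shortcut whose span $P[s,t]$ satisfies $u-2\le s\le u$ and $u'\le t\le u'+2$.
\end{thm}
\Proof
Since $H$ is settled it contains no major vertex; so for each vertex of $H$ outside $C$, its neighbours in $C$ lie in a three-vertex
path of $P$. Let the $H$-geodesic between $u,u'$ have vertices $u,w_1,\ldots,w_k,u'$ in order. It is lighter than $I$,
so $1\le k\le u'-u-1$. None of $w_1,\ldots,w_k$ belongs to $I$, by the minimality of $I$.

Let $L$ be the set of vertices of $P$ that are at most $u$, and $L'$ the set of those that are at least $u'$. No edge
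joins $L$ and $L'$. Choose $i\le j$ with $j-i$ minimum such that $w_i$ has a neighbour in $L$ and $w_j$ has a neighbour
in $L'$, and let $R$ be the path $w_i,\ldots,w_j$. If some vertex $w_m$ of $R$ belongs to $L$, then $m<j$ and
$w_{m+1}$ has a neighbour in $L$, contrary to the choice of $i,j$; and similarly for $L'$. Thus $R$ is disjoint from
$C$. Also $w_i$ is the only vertex of $R$ with a neighbour in $L$, and $w_j$ is the only one with a neighbour in $L'$. Since
$V(R)$ is lighter than $I^*$, it follows that $R$ is a shortcut, and its span $P[s,t]$ includes $I$.

Suppose that $R$ does not satisfy the theorem. From the symmetry we may assume that $t\ge u'+3$. Then all neighbours
of $w_j$ in $C$ come after $u'$, and so $i<j$. Choose $m$ maximum with $i\le m<j$ such that $w_m$ has a neighbour in
$C$, and let $R'$ be the path $w_m,\ldots,w_j$. All neighbours of $w_m$ in $C$ come before $u'$; let $s'$ be the first.

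We claim that $R'$ is a shortcut. This is clear if $m=i$. If $m>i$ then $u<s'<u'$, so $P[u,s']$ is an $H$-geodesic,
and therefore $s'-u\le m+1$. Consequently
$$|P[s',t]^*|=t-s'-1\ge (u'-u)+1-m\ge k+2-m>|R'|,$$
and the claim follows. But $R'$ is an $H$-geodesic, and it is simple, a contradiction. This proves
\ref{extract}.~\bbox

As is usual in this subject, to {\em guess} an object means to try all its possible values in turn. We describe what
happens when every guess is right. Other guesses only add useless entries to the output, and if some instruction
cannot be carried out, we abandon that sequence of guesses.

\begin{thm}\label{recover}
There is an algorithm with the following specifications:
\begin{description}
\item[Input:] A graph $G$ and an induced subgraph $H$.
\item[Output:] A list of $O(|G|^{84})$ subsets of $V(G)$, with the following property. If $(G,v,C)$ is a target, $H$
is tame, and $S$ is either $C$ or a path of $C$, with $V(S)\setminus\{v\}\subseteq V(H)$, then $V(S)$ is in the list.
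\item[Running time:] $O(|G|^{87})$.
\end{description}
\end{thm}
\Proof
First we show:

\claim{1}{By guessing at most $32$ vertices, we can turn a tame subgraph into a settled one, deleting only vertices
outside $C$.}

If the current subgraph is not settled, one of its geodesics $R$ is a simple shortcut. We guess the ends of $R$, and
the paths $W(u),W(u')$, where $u,u'$ are the markers of $R$; this is $16$ vertices. We compute $R$, and delete every vertex
outside $W(u)\cup W(u')$ that belongs to $R$, or has a neighbour in $R$, or is caught by one of $W(u),W(u')$. No vertex
of $C$ is deleted. By \ref{three}, the subgraph is settled after at most two such rounds. This proves (1).

\medskip
Apply (1) to $H$, and let $H_1$ be the result. The graph $S\setminus v$ consists of at most two subpaths of $P$. If they are
$H_1$-geodesics, we guess their ends and $v$, and so obtain $V(S)$. Otherwise one of them includes a minimal path
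$I=P[u,u']$ that is not an $H_1$-geodesic. Let $R$ be a shortcut given by \ref{extract}. We guess its ends, delete from $H_1$
the vertices of $R$ and all their neighbours, and apply (1) again, obtaining $H_2$. Let $J$ be the set of vertices of
$P$ between $u-4$ and $u'+4$ inclusive.

\claim{2}{Every component of $S\setminus (J\cup\{v\})$ is an $H_2$-geodesic.}

Every neighbour of $R$ in $C$ lies between $u-2$ and $u'+2$, so each such component is a path of $H_2$. If one is not
an $H_2$-geodesic, then by \ref{extract}, $H_2$ contains a shortcut $R'$ whose span has no vertex between $u-2$ and $u'+2$.
But $R'$ is anticomplete to $R$, contrary to \ref{cross}. This proves (2).

\medskip
Thus $V(S)$ is the union of the vertex sets of at most three $H_2$-geodesics, the vertex set of the $H_1$-geodesic $I\setminus u'$, and at most ten further
vertices. We guess these vertices and the ends of the geodesics. Altogether we have guessed at most
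$32+2+32+8+10=84$ vertices, and each sequence of guesses takes time $O(|G|^3)$. This proves \ref{recover}.~\bbox

\section{Rich vertices}

If $x$ is major, an {\em $x$-sector} is a path of $C$ of length at least two in which $x$ is adjacent to the two ends
and to no other vertex. Its ends are nonadjacent, and with $x$ it forms a hole shorter than $C$. So every
$x$-sector has length congruent to $r-2$.

If $x,y$ are nonadjacent major vertices, an {\em $(x,y)$-gap} is a path of $C$ whose vertex set is the interior of an
induced path between $x$ and $y$. The length of the latter path is the {\em value} of the gap. In particular, a common
neighbour of $x,y$ in $C$ is a gap of value two. Every path of $C$ that contains a neighbour of $x$ and a neighbour of $y$
includes an $(x,y)$-gap.

\begin{thm}\label{twogaps}
Let $x,y$ be nonadjacent rich vertices, and let $A,B$ be anticomplete $(x,y)$-gaps. Then at least three vertices of
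$C$ lie outside $A\cup B$, and the sum of the values of $A,B$ is congruent to $r$.
\end{thm}
\Proof
If only two vertices of $C$ lie outside $A\cup B$, then every neighbour of $x$ in $C$ is equal or adjacent to one of them, and
so $x$ is not rich. Hence the hole formed by $A,B,x,y$ is shorter than $C$, and so is good. This proves
\ref{twogaps}.~\bbox

\begin{thm}\label{pair}
Let $x,y$ be nonadjacent rich vertices, and let $D$ be an $x$-sector with ends $d_1,d_2$. Suppose that $y$ has a
neighbour in $D$, and is not near $d_1$ or $d_2$. Then:
\begin{itemize}
\item $y$ has two nonadjacent neighbours in $D$;
\item there exists $\alpha$ with $2\alpha\equiv r$ such that every $(x,y)$-gap has value congruent to $\alpha$; and
\item either $x,y$ have a common neighbour in $C$, and $\alpha\equiv 2$; or $r\not\equiv 0$, there are at least
four $(x,y)$-gaps, and they are pairwise anticomplete.
\end{itemize}
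\end{thm}
\Proof
Let $f,l$ be the first and last neighbours of $y$ in $D$, going from $d_1$ to $d_2$, and let $w$ be their distance in
$D$. Let $D_1,D_2$ be the subpaths of $D$ from $d_1$ to $f$ and from $l$ to $d_2$. These are $(x,y)$-gaps, with values
$\alpha_1,\alpha_2$ say. Since $D$ has length congruent to $r-2$,
\begin{equation}\label{width}
\alpha_1+\alpha_2+w-2\equiv r. \tag{$**$}
\end{equation}

\claim{1}{$y$ has a neighbour in $V(C)\setminus V(D)$.}

Suppose not. Then $w\ge 3$, so $D_1,D_2$ are anticomplete, and $\alpha_1+\alpha_2\equiv r$ by \ref{twogaps}. Hence
$w\equiv 2$ by (\ref{width}). But $y$ has a sector of length $|C|-w$, so $|C|-w\equiv r-2$, and $C$ is good, a
contradiction. This proves (1).

\claim{2}{$\alpha_1\equiv\alpha_2$, and every $(x,y)$-gap different from $D_1,D_2$ has value congruent to
$r-\alpha_1$.}

Delete from $C$ the path $D$ and the two vertices with a neighbour in it. The path that remains contains a neighbour of
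$x$, because $x$ is rich, and a neighbour of $y$, by (1). So some $(x,y)$-gap is anticomplete to $D$, and
\ref{twogaps} gives $\alpha_1\equiv\alpha_2$. Now let $A$ be any gap different from $D_1,D_2$. It is a subpath of
$C\setminus D^*$, and one of its ends is a neighbour $e$ of $y$. So it lies between $d_1$ and $e$, or between $e$ and
$d_2$. Since $y$ is not near $d_1$ or $d_2$, it follows that $A$ is anticomplete to $D_2$ in the first case, and to $D_1$ in the
second. By \ref{twogaps}, this proves (2).

\medskip
Let $\alpha=\alpha_1$.

\claim{3}{$2\alpha\equiv r$.}

If $w\ge 2$ this follows from \ref{twogaps} applied to $D_1,D_2$. So let $w\le 1$, and let $e_1,e_2$ be the first and last
neighbours of $y$ in the path $C\setminus D^*$, going from $d_1$ to $d_2$. Since $y$ is rich, $e_1,e_2$ are distinct and
nonadjacent. Hence the subpaths from $d_1$ to $e_1$ and from $e_2$ to $d_2$ are anticomplete, and each includes a gap.
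By (2) and \ref{twogaps}, $2(r-\alpha)\equiv r$. This proves (3).

\medskip
From (3) and (\ref{width}) we have $w\equiv 2$, and so $w\ge 2$ since $q\ge 3$. This is the first assertion, and the
second follows from (2) and (3).

If $x,y$ have a common neighbour in $C$ then $\alpha\equiv 2$, so we assume they have none. Then the gaps are
edge-disjoint, and their number $k$ is even. We found three gaps in the proof of (2), so $k\ge 4$. Let $A,B$ be
consecutive gaps, and let $T$ be the path of $C$ between them, possibly of length zero. Then $A\cup T\cup B$ is an
$x$-sector or a $y$-sector, so $T$ has length congruent to $(r-2)-2(\alpha-2)\equiv 2$. In particular $T$ has
length at least two, and so the gaps are pairwise anticomplete. Moreover
$$|C|\equiv k(\alpha-2)+2k\equiv (k/2)r,$$
and since $C$ is bad it follows that $r\not\equiv 0$. This proves \ref{pair}.~\bbox

Next we show that a rich vertex that lies between two others in one gap lies between them in the other gaps as well.

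\begin{thm}\label{between}
Let $x,y,z$ be pairwise nonadjacent rich vertices. Let $D$ be an $x$-sector with ends $d_1,d_2$, such that $z$ has a
neighbour in $D$ and is not near $d_1$ or $d_2$. Let $Q$ be the $(x,z)$-gap included in $D$ that contains $d_1$, and let
$d$ be its other end. Let $D'$ be the $z$-sector that includes $Q$, with ends $d,d'$. Let $Q'$ be an $(x,z)$-gap
anticomplete to $Q$.

Suppose that $y$ has a neighbour in $Q$, and is not near any of $d_1,d_2,d,d'$ or either end of $Q'$. Then $y$ has a
neighbour in $Q'$.
\end{thm}
\Proof
Suppose not. Let $f,l$ be the first and last neighbours of $y$ in $D$, going from $d_1$. By \ref{pair} they are distinct and
nonadjacent. Let $A$ be the subpath of $Q$ from $d_1$ to $f$; it is an $(x,y)$-gap containing no neighbour of $z$. Let
$K$ be the subpath of $D$ with ends $l,d$, and let $B$ be a $(y,z)$-gap included in $K$. Then $x$ has no neighbour in
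$B$.

Both $l$ and $d$ come at least two steps after $f$, so $K$ is anticomplete to $A$. It is also anticomplete to $Q'$.
This is clear if $Q'$ is disjoint from $D^*$, because $y,z$ are not near $d_1$ or $d_2$. Otherwise $Q'$ is a subpath
of $D$ containing $d_2$. In that case $l$ and $d$ both come at least two steps before $Q'$: the first since $y$ has no neighbour in
$Q'$ and is not near its ends, and the second since $Q,Q'$ are anticomplete. Consequently $x,A,y,B,z,Q'$ form a hole $Z$.

We claim that $Z$ omits at least four vertices of $C$. If $l$ precedes $d$, then $Z$ omits a vertex of $Q$, and by
\ref{twogaps} at least three vertices outside $Q\cup Q'$. Otherwise $Z$ omits at least two vertices between $f$ and $d$,
one between $B$ and $Q'$, and one between $Q'$ and $A$. Thus $Z$ is shorter than $C$, and so is good.

Let $\alpha,\beta,\gamma$ be the values of $A,B,Q'$. Then $\alpha+\beta+\gamma\equiv r$. We may apply \ref{pair} to
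$x,y$ with the sector $D$, to $z,y$ with the sector $D'$, and to $x,z$ with the sector $D$; so
$2\alpha\equiv 2\beta\equiv 2\gamma\equiv r$. Hence $3r\equiv 2r$, that is, $r\equiv 0$. By the third assertion of
\ref{pair}, $\alpha\equiv\beta\equiv\gamma\equiv 2$. But then $4\equiv 0$ and $6\equiv 0$, which is impossible since
$q\ge 3$. This proves \ref{between}.~\bbox

\section{Cleaning with claws}

Let $H$ be a graph, and let $S_1,S_2,S_3$ be paths of $H$, where $a_i$ is an end of $S_i$ for $i=1,2,3$. We say that
these paths are {\em strands} of $H$ if $r\not\equiv 0$, and there is a graph $F$ with two nonadjacent vertices $x,z$,
such that:
\begin{itemize}
\item every hole of $F$ is good, and $H$ is an induced subgraph of $F\setminus\{x,z\}$;
\item $S_1,S_2,S_3$ are pairwise anticomplete, and each $V(S_i)$ is the interior of an induced path of $F$ between $x$ and $z$,
with $a_i$ adjacent to $x$; and
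\item no vertex of $H$ outside $S_1\cup S_2\cup S_3$ is adjacent to $x$, to $z$, or to an end of one of $S_1,S_2,S_3$.
\end{itemize}
A {\em link} is then a vertex of $H$ with a neighbour in each of the three strands. Our aim is to find all the links,
knowing only $H$ and $a_1,a_2,a_3$.

\begin{thm}\label{onelink}
If $S_1,S_2,S_3$ are strands of $H$, then every induced path of $H$ between two of $a_1,a_2,a_3$ contains exactly one
link.
\end{thm}
\Proof
Let $F,x,z$ be as in the definition. Any two of the paths in the following statement form a good hole, and so:

\claim{1}{If three induced paths of $F$ join the same two nonadjacent vertices, and their interiors are pairwise
anticomplete, then the length $\lambda$ of each of them satisfies $2\lambda\equiv r$.}

Let $X$ be the set of links, and let $Z_i$ be the component of $H\setminus X$ that includes $S_i$.

\claim{2}{$Z_1,Z_2,Z_3$ are distinct.}

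Suppose not, and choose a minimal path $R$ of $H\setminus X$, disjoint from the strands, that has neighbours in two
strands, say $S_1$ and $S_2$. Then $R$ is induced, one end of $R$ is its only vertex with a neighbour in $S_1$, and the other
end is its only vertex with a neighbour in $S_2$. Moreover $R$ has no neighbour in $S_3$: this follows from the minimality if
$|R|>1$, and from $R\not\subseteq X$ if $|R|=1$.

Let $\rho=|R|+1$. For $i=1,2$, let $f_i$ be the distance along $S_i$ from $x$ to the first vertex of $S_i$ with a neighbour in $R$,
and let $l_i$ be the distance along $S_i$ from the last such vertex to $z$. Let $\lambda=|S_3|+1$. Since $R$ has no
neighbour among the ends of the strands, $F$ has holes of lengths
$$f_1+\rho+f_2,\qquad l_1+\rho+l_2,\qquad f_1+\rho+l_2+\lambda,\qquad f_2+\rho+l_1+\lambda.$$
They are all good, so subtracting the first two from the sum of the last two gives $2\lambda\equiv 0$. But
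$2\lambda\equiv r\not\equiv 0$ by (1). This proves (2).

\medskip
Now let $Y$ be an induced path of $H$ between $a_1,a_2$ say. It does not contain $a_3$, because $a_3$ has degree at most
one in $H$; so adding $x$ to $Y$ gives a hole. By (2), $Y$ contains a link. Let $y,y'$ be the first and last links in $Y$, and
suppose that $y\ne y'$. Let $Y_1$ be the path from $x$ through $a_1$ and along $Y$ to $y$, and let $Y_2$ be the path
from $x$ through $a_2$ and along $Y$ to $y'$. Let their lengths be $\lambda_1,\lambda_2$. The interior of $Y_1$ lies in
$Z_1$, and there are induced paths between $x,y$ with interiors in $S_2$ and in $S_3$. So $2\lambda_1\equiv r$ by (1) and (2),
and similarly $2\lambda_2\equiv r$.

If $y,y'$ are adjacent, then $\lambda_1+\lambda_2+1\equiv r$. Doubling, we obtain $2\equiv 0$, which is impossible since $q\ge 3$.
So they are nonadjacent. For each $i$ there is an induced path between $y,y'$ with interior in $S_i$. Let $Y_3$ be such a path
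for $i=3$, of length $\lambda_3$; then $2\lambda_3\equiv r$ by (1). Since $y,y'$ are nonadjacent to $a_3$, the
path $Y_3$ does not contain $a_3$, and so by (2), $Y_1\cup Y_2\cup Y_3$ is a hole. Thus
$\lambda_1+\lambda_2+\lambda_3\equiv r$. Doubling, we obtain $3r\equiv 2r$, a contradiction since $r\not\equiv 0$. This
proves \ref{onelink}.~\bbox

\begin{thm}\label{claws}
There is an algorithm with the following specifications:
\begin{description}
\item[Input:] A graph $H$, and three vertices $a_1,a_2,a_3$.
\item[Output:] A set $X\subseteq V(H)$, such that if $a_1,a_2,a_3$ are the ends of strands as above, then $X$ is the set
of all links.
\item[Running time:] $O(|H|^3)$.
\end{description}
\end{thm}
\Proof
As long as $a_1,a_2,a_3$ belong to one component of $H$, we do the following. Find an induced path $Y$ between $a_1,a_2$,
and a shortest path $Y'$ from $a_3$ to a vertex $u$ with a neighbour in $Y$. If $u$ has just one neighbour in $Y$, delete
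that neighbour from $H$; otherwise delete $u$. At the end we output the set of deleted vertices. There are at most $|H|$ rounds,
and each takes time $O(|H|^2)$.

To prove correctness, assume that the strands exist. We claim that the vertex deleted in a round is a link. As
before $a_3\notin V(Y)$; so $Y'$ is disjoint from $Y$, and $u$ is its only vertex with a neighbour in $Y$. Let $f,l$ be
the first and last neighbours of $u$ in $Y$, going from $a_1$, and let $Y_1,Y_2$ be the subpaths of $Y$ from $a_1$ to $f$ and from
$l$ to $a_2$. We define three {\em legs}, and perhaps a {\em centre}.
\begin{itemize}
\item If $f=l$, the centre is $f$, and the legs are $Y_1\setminus f$, $Y_2\setminus f$ and $Y'$.
\item If $f,l$ are distinct and nonadjacent, the centre is $u$, and the legs are $Y_1$, $Y_2$ and $Y'\setminus u$.
\item If $f,l$ are adjacent, there is no centre, and the legs are $Y_1$, $Y_2$ and $Y'$.
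\end{itemize}
In each case any two legs, together with the centre if there is one, form an induced path between two of
$a_1,a_2,a_3$. By \ref{onelink} this path contains exactly one link. It is impossible that every two of the three legs
contain exactly one link between them; so there is a centre, and it is a link. Since the centre is the vertex we delete, the
claim follows.

After a link is deleted, $S_1,S_2,S_3$ are still strands, so the claim applies to every round. When the algorithm stops no link
remains, since a link would put $a_1,a_2,a_3$ in one component. This proves \ref{claws}.~\bbox

\section{The algorithm}

Now we combine the results of the last three sections.

\begin{thm}\label{findtarget}
There is an algorithm with the following specifications:
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] A list of holes of $G$ that contains $C$ whenever $(G,v,C)$ is a target for some $q\ge 3$ and $r$.
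\item[Running time:] $O(|G|^{334})$.
\end{description}
\end{thm}
\Proof
Let $(G,v,C)$ be a target. We shall construct induced subgraphs $G_0\supseteq G_1\supseteq\cdots\supseteq G_4$ of $G$,
each including $C$, such that $G_4$ has no rich vertex. Whenever there are several cases, the algorithm tries them all.

Guess $W(v)$, and let $G_0$ be obtained from $G$ by deleting the vertices it catches. If $G_0$ has no rich vertex we
take $G_4=G_0$, so we assume it has one. Choose a rich vertex $x$ of $G_0$ and an $x$-sector $D$, with $D$ as long as
possible, and let $D$ have ends $d_1,d_2$. Guess $x$, $W(d_1)$ and $W(d_2)$, and let $G_1$ be obtained from $G_0$ by
deleting the vertices that these two paths catch. In particular $x$ is deleted.

\claim{1}{Every rich vertex of $G_1$ has a neighbour in $D^*$.}

It has a neighbour in $D$, since otherwise it would have a sector longer than $D$; and it is not near $d_1$ or $d_2$. This
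proves (1).

\medskip
If every rich vertex of $G_1$ is adjacent to $x$, we take $G_3=G_1$ and go on to (4). Otherwise, among the rich vertices of $G_1$
nonadjacent to $x$, choose $z$ whose first neighbour $d$ in $D$, going from $d_1$, is as far from $d_1$ as possible.
Let $Q$ be the subpath of $D$ from $d_1$ to $d$. Then $Q$ is an $(x,z)$-gap, and every rich vertex of $G_1$ nonadjacent
to $x$ has a neighbour in $Q$. Let the $z$-sector that includes $Q$ have ends $d,d'$. Guess $z$, $W(d)$ and $W(d')$, and
delete from $G_1$ the vertices that these two paths catch (including $z$), forming $G_1'$.

\claim{2}{By guessing at most $42$ further vertices, we can find an induced subgraph $G_2$ of $G_1'$, including $C$,
in which every rich vertex is adjacent to $x$ or $z$.}

Suppose first that $x,z$ have a common neighbour $u$ in $C$. Since $z$ is not near $d_1$ or $d_2$, the gap $\{u\}$ is
anticomplete to $Q$. Guess $W(u)$, and let $G_2$ be obtained from $G_1'$ by deleting the vertices it catches. By \ref{between}, a
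rich vertex of $G_2$ nonadjacent to both $x,z$ would be adjacent to $u$, and so would have been deleted. Thus (2) holds.

Now suppose there is no common neighbour. By \ref{pair}, $r\not\equiv 0$, there are at least four $(x,z)$-gaps, and they
are pairwise anticomplete. Choose three of them, $S_1,S_2,S_3$, that do not contain $v$, and let $a_i$ be the end of
$S_i$ adjacent to $x$. For each of the six ends $u$ of these gaps, guess $W(u)$, and which neighbour of $u$ in $W(u)$
belongs to the gap. Delete from $G_1'$ the vertices caught by these six paths, forming $G_1''$. Let $H$ be obtained from
$G_1''$ by deleting
\begin{itemize}
\item the vertex $v$;
\item all neighbours of $x$ or $z$, except the six ends; and
\item for each of the six ends, its neighbour in $C$ that is outside the gap.
\end{itemize}
Then $S_1,S_2,S_3$ are strands of $H$, as we see by taking $F=G\setminus v$. Use \ref{claws} to find the set $X$ of
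links, and let $G_2=G_1''\setminus X$. No vertex of $C$ is a link, since a vertex of $C$ has only two neighbours in $C$.

Let $y$ be a rich vertex of $G_1''$ nonadjacent to both $x,z$. Then $y\in V(H)$, and $y$ has a neighbour in $Q$. Each $S_i$ is equal or
anticomplete to $Q$, so by \ref{between}, $y$ has a neighbour in each of $S_1,S_2,S_3$. Hence $y\in X$. This proves (2).

\claim{3}{By making one choice from a list of $O(|G|^{84})$ sets, we can find an induced subgraph $G_3$ of $G_2$,
including $C$, in which every rich vertex is adjacent to $x$.}

Delete from $G_2$ the vertex $v$, and all neighbours of $x$ or $z$ except $d_1,d$. By (2), what remains is tame, and it
contains $V(Q)\setminus\{v\}$. Apply \ref{recover} to it, and guess $V(Q)$ from the list. Let $G_3$ be obtained from $G_2$ by
deleting the vertices caught by $Q$. A rich vertex of $G_2$ nonadjacent to $x$ has a neighbour in $Q$, and is not near
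either end of $Q$, so it is caught. This proves (3).

\claim{4}{By making one choice from a list of $O(|G|^{84})$ sets, we can find an induced subgraph $G_4$ of $G_3$,
including $C$, with no rich vertex.}

Delete from $G_3$ the vertex $v$, and all neighbours of $x$ except $d_1,d_2$. What remains is tame, and it contains
$V(D)\setminus\{v\}$. Apply \ref{recover} to it, guess $V(D)$ from the list, and delete from $G_3$ the vertices caught
by $D$. By (1), this proves (4).

\medskip
Finally, $G_4\setminus v$ is tame and includes $C\setminus v$. We apply \ref{recover} to it, and output every set in the resulting
list that induces a hole. When all the guesses are right, $C$ is among these holes.

We guessed at most $7+15+15+42=79$ vertices, and chose from two lists of size $O(|G|^{84})$. For each such sequence of
guesses, the last application of \ref{recover} takes time $O(|G|^{87})$, and this dominates the rest of the work. The
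total is $O(|G|^{334})$. This proves \ref{findtarget}.~\bbox

We can now deduce \ref{list}, which we restate.

\begin{thm}\label{list2}
There is an algorithm with the following specifications:
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] A list of holes of $G$, such that for all integers $q\ge 3$ and $r$, if every hole in the list
has length $r$ modulo $q$, then so does every hole of $G$.
\item[Running time:] $O(|G|^{335})$.
\end{description}
\end{thm}
\Proof
Let $V(G)=\{v_1,\ldots,v_n\}$, and let $G^i$ be the subgraph induced on $\{v_1,\ldots,v_i\}$. We list all holes of $G$
of length at most seven, and all holes produced by applying \ref{findtarget} to $G^1,\ldots,G^n$.

Let $q\ge 3$ and $r$ be such that $G$ has a bad hole. Choose $i$ minimum such that $G^i$ has one, and let $C$ be the
lightest bad hole of $G^i$. Either $|C|\le 7$, or $(G^i,v_i,C)$ is a target; and in both cases $C$ is in the list. This
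proves \ref{list2}.~\bbox

For $q\ge 3$, \ref{main} follows by checking the length of each hole in this list. For $q=2$ it is given by the
algorithms of~\cite{oddhole} and~\cite{cks}.

\end{document}
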